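\documentclass[10pt]{amsart}

\title[Biregular cages of even girth]{The order of biregular cages of even girth\\ with one large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\card}[1]{\left| #1 \right|}

\begin{document}

\begin{abstract} We determine, up to a bounded error, the least order of a graph of even girth $g$ whose degrees are $r$ and $m$, when $r$ and $g$ are fixed and $m$ grows. The form of the answer depends on $g$ modulo $4$. We obtain the exact value for all large $m$ if $g\equiv 2 \pmod 4$, and along an arithmetic progression if $g\equiv 0\pmod 4$.
\end{abstract}

\maketitle

\section{Introduction}

A biregular cage is a smallest graph with two prescribed degrees and a prescribed girth. For $r<m$, we write $n(r,m;g)$ for the least number of vertices of a graph of girth $g$ whose set of degrees is $\{r,m\}$. The problem of finding this number goes back to Chartrand, Gould and Kapoor \cite{CGK}. The answer is known if $r=2$ or $g\leq 4$, so we assume that $r\geq 3$ and $g\geq 5$, and we set $q=r-1$.

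When $m$ is close to $r$, this is a version of the classical cage problem and little is known. When $m$ is large compared to $r$ and $g$, one can hope for a formula. If the girth is odd, counting the vertices near a vertex of degree $m$ gives
\[ n(r,m;2s+1)\geq 1+m(1+q+\dots+q^{s-1}), \]
as observed by Downs, Gould, Mitchem and Saba \cite{DGMS}. Exoo and Jajcay \cite{EJ} proved that this is an equality for all large even $m$, and for all large $m$ if $r$ is odd.

In even girth the corresponding count is not sharp. For $g=6$, Yang and Liang \cite{YL} proved the lower bound $2qm+2$ and showed that it is attained in many cases. Lower bounds for even $g\geq 8$ were given in \cite{ABGMV}, and in \cite{ABLM} it is shown that $n(3,m;8)=25m/3+5$ for multiples $m$ of $3$. Araujo-Pardo, Exoo and Jajcay \cite{AEJ} adapted the odd girth construction to $g\equiv 2\pmod 4$, and for $g=6$ their graphs are cages. As far as we know, for even $g\geq 8$ the limit of $n(r,m;g)/m$ has been determined only for $(r,g)=(3,8)$.

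In this paper we determine it for every $r$ and every even girth $g=2s\geq 6$. Define
\begin{equation}\label{eq_constants}
M=1+q+\dots+q^{s-1},\qquad
\tau=\begin{cases} 2 & \text{if $s$ is odd,}\\ q^{s/2}+1 & \text{if $s$ is even,}\end{cases}\qquad
\lambda=\frac{2M-\tau}{r}.
\end{equation}
Our main result (Theorem \ref{thm_main}) is that
\[ \lambda m+\tau\;\leq\; n(r,m;2s)\;\leq\; \lambda m+C \]
for all large $m$, where $C$ does not depend on $m$. The lower bound is the exact value for all large $m$ if $s$ is odd, and for all large multiples of $r(\tau-1)!$ if $s$ is even. The number $\tau$ counts the vertices of degree $m$ in the cages that we build.

For even $s$, the lower bound (Proposition \ref{prp_even}) is an edge count and most of the work lies in attaining it. For odd $s$ it is the other way around. In that case our contribution is the lower bound (Proposition \ref{prp_odd}). In view of \cite{AEJ} we claim no novelty for the upper bound, and we include a short construction to keep the paper self-contained.

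Both constructions start from a fixed multigraph with colored leaves. We remove its short cycles by passing to a cover and then merge the leaves of each color into one vertex. The cover comes from an extremal argument in the style of Erd\H{o}s and Sachs \cite{ES}.

\section{Background}\label{sec_background}

Throughout, $r\geq 3$ and $s\geq 3$ are fixed and $M$, $\tau$ and $\lambda$ are as in \eqref{eq_constants}. The constants in $O(1)$ and the meaning of `$m$ is large' depend only on $r$ and $s$.

All walks are \emph{non-backtracking}: they never use the same edge twice in a row. In a graph of girth at least $2s$, two different walks with the same initial vertex and the same final vertex have total length at least $2s$. This has the following consequence:

\begin{lem}\label{lem_moore} Let $h$ be a vertex of a graph of girth at least $2s$.
\begin{itemize}
\item[(a)] The walks of length at most $s-1$ that start at $h$ have distinct final vertices. In particular, they are shortest paths.
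\item[(b)] The walks of length between $1$ and $s$ that start at $h$ have distinct last edges.
\end{itemize}
\end{lem}

\begin{proof} Part (a) is immediate. For (b), suppose that two such walks share their last edge. If they traverse it in the same direction, remove it from both. Otherwise remove it from one of them. Either way we get two different walks with the same endpoints and total length at most $2s-1$.
\end{proof}

Call a graph \emph{small} if it has girth $2s$, its set of degrees is $\{r,m\}$ and it has at most $\lambda m+\tau$ vertices. It suffices to prove our lower bounds for small graphs. In this section and the next two, $G$ is a small graph with $n$ vertices and $m$ is large.

The vertices of degree $m$ are \emph{heavy}, the others are \emph{light}, and $t\geq 1$ is the number of heavy vertices. A walk is \emph{plain} if its interior vertices are light.

Two distinct heavy vertices are \emph{close} if their distance is at most $s-2$. Let $W$ be the set of light vertices that lie on the shortest path between two close vertices. By Lemma \ref{lem_moore}, $W$ contains every light vertex on a walk of length at most $s-2$ with heavy endpoints. An edge is \emph{exceptional} if it is the first edge of a plain walk of length at most $s$ from a heavy vertex to $W$. We write $X$ for the number of exceptional edges. If no two heavy vertices are close, then $X=0$.

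\begin{lem}\label{lem_few} We have $t=O(1)$ and $X=O(1)$. For $1\leq i\leq s$, the number of plain walks of length $i$ that start at a given heavy vertex lies between $(m-t)q^{i-1}$ and $mq^{i-1}$.
\end{lem}

\begin{proof} Two vertices have at most one common neighbor, so any $k$ heavy vertices have at least $km-k^2$ neighbors. For $k=\lceil\lambda\rceil+1$ this exceeds $n$. Hence $t\leq\lceil\lambda\rceil$.

It follows that $\card{W}\leq st^2=O(1)$. Every exceptional edge ends a plain walk of length at most $s$ that starts in $W$. Since light vertices have degree $r$, there are $O(1)$ such walks.

Finally, let $h$ be heavy. By Lemma \ref{lem_moore}, at most $t$ edges at $h$ begin a walk of length at most $s-1$ to a heavy vertex. Each of these begins at most $q^{i-1}$ plain walks of length $i$, and each other edge at $h$ begins exactly $q^{i-1}$.
\end{proof}

\section{Counting edges}\label{sec_edges}

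If $G$ has $E$ edges, then $2E=r(n-t)+mt$, that is,
\begin{equation}\label{eq_handshake}
rn=2E-t(m-r).
\end{equation}
So a further heavy vertex saves vertices, provided that it does not force further edges. For even $s$, we now bound how often this can happen.

\begin{prp}\label{prp_even} If $s$ is even and $m$ is large, then $n(r,m;2s)\geq\lambda m+\tau$.
\end{prp}

\begin{proof} Let $G$ be small and fix a heavy vertex $h$. Lemma \ref{lem_moore}(b) gives $E\geq Mm$. If $t\leq\tau$, then \eqref{eq_handshake} yields $rn\geq 2Mm-\tau(m-r)$, which is the claim.

Suppose that $t>\tau$. By Lemmas \ref{lem_moore} and \ref{lem_few}, the plain walks of length at most $s$ from $h$ have $Mm-O(1)$ distinct last edges. Such an edge is incident with a heavy vertex other than $h$ only if the walk ends at that vertex. This happens for at most $t$ walks of length less than $s$, and for $O(1)$ walks whose first edge is exceptional.

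The remaining walks that end at a heavy vertex have length $s$ and avoid $W$. Each is determined by its first $s/2+1$ edges. Indeed, two of them that share these edges separate at a light vertex, and the parts after this vertex form a walk of length at most $s-2$ with heavy endpoints, so the vertex would lie in $W$. There are therefore at most $mq^{s/2}=(\tau-1)m$ such walks.

The heavy vertices other than $h$ are incident with at least $(t-1)m-t^2$ edges. We conclude that
\[ E\geq Mm+(t-\tau)m-O(1). \]
Now \eqref{eq_handshake} gives $rn\geq r\lambda m+(t-\tau)m-O(1)$. For large $m$ this contradicts the assumption that $G$ is small.
\end{proof}

\section{Walks of even length}\label{sec_even}

In this section $s$ is odd, so that
\[ \lambda=2\alpha,\qquad\text{where}\qquad \alpha=q+q^3+\dots+q^{s-2}. \]
The vertices at even distance at most $s-1$ from a heavy vertex form an independent set of size at least $\alpha m+1$. In a regular graph, an independent set contains at most half of the vertices. We will show that in $G$ this remains true on average over the heavy vertices.

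For a vertex $x$, let $\mu(x)$ be the number of heavy vertices that are joined to $x$ by a plain walk of even length at most $s-1$. Length $0$ is allowed. The key step is the following inequality of Hall type:

\begin{lem}\label{lem_hall} Let $U$ and $L$ be sets of vertices such that $\mu\geq t/2$ on $U$, $\mu<t/2$ on $L$, and all neighbors of vertices of $U$ lie in $L$. Then
\[ \card{U}\leq\card{L}+X. \]
\end{lem}

\begin{proof} Let $U_0$ and $L_0$ be the sets of light vertices in $U$ and $L$, and let $U_1$ and $L_1$ be the sets of heavy ones. An \emph{entrance} is an edge $hx$ with $h$ heavy and $x\in U_0$. Note that then $h\in L_1$. An \emph{exit} is an oriented edge $yz$ with $y\in L_0$ and $z\notin U_0$. Let $P$ and $Q$ be the numbers of entrances and exits. Counting the edges between $U_0$ and $L_0$ from both sides gives
\begin{equation}\label{eq_balance}
r\card{U_0}-P=r\card{L_0}-Q.
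\end{equation}
We will bound $P-Q$ by sending weight from entrances to exits.

A \emph{route} is a plain walk of length $s$ from a heavy vertex to a heavy vertex whose first edge is a non-exceptional entrance. Routes avoid $W$. A non-exceptional entrance $hx$ begins exactly $\mu(x)$ routes. To see this, take a plain walk of even length $\ell\leq s-1$ from $x$ to a heavy vertex. It does not begin with $xh$, so putting $hx$ in front of it gives a plain walk of length $\ell+1$. Since $x\notin W$, we have $\ell+1\geq s-1$, and hence $\ell=s-1$. Conversely, the routes that begin with $hx$ have distinct final vertices by Lemma \ref{lem_moore}(a), and all of these are counted by $\mu(x)$.

After its first edge, a route alternates between $U_0$ and $L_0$ until it traverses an exit. This must happen, because $s$ is odd and the last vertex is heavy. We say that the route \emph{leaves} through the first exit $yz$ that it traverses. Its \emph{head} is the part up to $y$, which has even length, and its \emph{tail} is the part from $z$ onwards.

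Fix an exit $f=yz$ through which some route leaves. All routes that leave through $f$ have heads of the same length $j$. Otherwise a shorter head, the edge $f$ and the tail belonging to a longer head would form a walk of length at most $s-2$ with heavy endpoints, and $y$ would lie in $W$. So every head can be combined with every tail to give a route that leaves through $f$. Let $a(f)$ and $b(f)$ be the numbers of heads and tails. By Lemma \ref{lem_moore}(a) the heads start at distinct heavy vertices, so
\begin{equation}\label{eq_heads}
a(f)\leq\mu(y)\leq\frac{t-1}{2}.
\end{equation}

Suppose moreover that $a(f)\geq 2$ and $b(f)\geq 2$. Two heads, with their common final segment removed, form a walk of length at most $2j$ with heavy endpoints. In the same way, two tails give such a walk of length at most $2(s-1-j)$. Both walks contain a light vertex of a route, so both have length at least $s-1$. Hence $j=(s-1)/2$, the heads have distinct last edges and the tails have distinct first edges. It follows that
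\begin{itemize}
\item[$(*)$] $b(f)\leq q$, and if a head begins with $hx$, then $h$ is joined to $a(f)-1$ other heavy vertices by plain walks of length $s-1$ that begin with $hx$.
\end{itemize}

Now let each non-exceptional entrance send the weight
\[ \min\left\{\frac{2b(f)}{t},\frac{1}{a(f)}\right\} \]
to each exit $f$ through which one of its routes leaves. Let $T$ be the total weight that is sent.

An exit $f$ receives weight from $a(f)$ entrances, so it receives at most $1$. If its second vertex is heavy, then it has at most one tail, and by \eqref{eq_heads} it receives at most $1-1/t$. Each vertex of $U_1$ is the second vertex of at least $m-t$ exits. As $m$ is large,
\begin{equation}\label{eq_received}
T\leq Q-\frac{m-t}{t}\card{U_1}\leq Q-r\card{U_1}.
\end{equation}

Next consider a non-exceptional entrance $hx$. The numbers $b(f)$ of the exits to which it sends weight add up to $\mu(x)\geq t/2$. So if it sends less than $1$ in total, one of these exits satisfies
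\[ \frac{1}{a(f)}<\min\left\{1,\frac{2b(f)}{t}\right\}. \]
Then $a(f)\geq 2$, and $b(f)\geq 2$ by \eqref{eq_heads}, so $(*)$ applies. The weight sent by $hx$ falls short of $1$ by at most
\[ \frac{a(f)-1}{a(f)}\leq\frac{2q}{t}\,(a(f)-1). \]
The heavy vertices that $(*)$ provides are counted by $\mu(h)$, and by Lemma \ref{lem_moore}(a) different entrances at $h$ provide different vertices. So the shortfalls of the entrances at $h$ add up to at most $2q\mu(h)/t$, which is less than $r$ because $h\in L_1$. Therefore
\begin{equation}\label{eq_sent}
T\geq P-X-r\card{L_1}.
\end{equation}
Together, \eqref{eq_balance}, \eqref{eq_received} and \eqref{eq_sent} give $r\card{U}\leq r\card{L}+X$.
\end{proof}

\begin{prp}\label{prp_odd} If $s$ is odd and $m$ is large, then $n(r,m;2s)\geq 2\alpha m+2$.
\end{prp}

\begin{proof} Let $G$ be small, and let $\nu(x)$ be the number of heavy vertices at even distance at most $s-1$ from $x$. Then $0\leq\mu\leq\nu\leq t$. For every edge $xy$ we have
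\[ \nu(x)+\nu(y)\leq t. \]
Indeed, a heavy vertex counted twice would have the same distance to $x$ and to $y$, and its two shortest paths, extended by the edge $xy$, would contradict Lemma \ref{lem_moore}(b).

Set $\varphi=\mu+(\nu-\mu)/(2t)$, so that $\mu\leq\varphi\leq\min\{\nu,\mu+1/2\}$. For $\theta\geq 0$, let $U_\theta$ be the set where $\varphi>t/2+\theta$ and let $L_\theta$ be the set where $\varphi<t/2-\theta$. The neighbors of $U_\theta$ lie in $L_\theta$, and $\mu<t/2$ on $L_\theta$. On $U_\theta$ the integer $2\mu$ exceeds $t-1$, so $\mu\geq t/2$. Lemma \ref{lem_hall} thus gives
\begin{equation}\label{eq_average}
\sum_x\varphi(x)-\frac{tn}{2}=\int_0^{t/2}\left(\card{U_\theta}-\card{L_\theta}\right)d\theta\leq\frac{tX}{2}.
\end{equation}

If no two heavy vertices are close, then $X=0$ and $\varphi=\mu=\nu$. Each heavy vertex contributes $\alpha m+1$ to $\sum_x\nu(x)$, so \eqref{eq_average} says that $n\geq 2\alpha m+2$.

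Suppose instead that $h$ and $h'$ are close, at distance $\ell$. One of $\ell+1$ and $\ell+2$ is even and at most $s-1$. There are at least $m-1$ walks of this length that start at $h$ and have $h'$ as an interior vertex. By Lemma \ref{lem_moore}(a), this implies $\sum_x(\nu(x)-\mu(x))\geq m-1$. Lemma \ref{lem_few} gives $\sum_x\mu(x)\geq t\alpha m-O(1)$. Putting both into \eqref{eq_average}, we obtain
\[ n\geq 2\alpha m+\frac{m}{t^2}-O(1). \]
Since $t=O(1)$, this contradicts the assumption that $G$ is small.
\end{proof}

\section{Covers and patterns}\label{sec_covers}

We turn to upper bounds. Our multigraphs are finite and have no loops, and neither they nor their covers need to be connected. Two parallel edges count as a cycle of length $2$. The following lemma is a standard variation on the argument of Erd\H{o}s and Sachs \cite{ES}.

\begin{lem}\label{lem_cover} There is an $N_0$, depending only on $r$ and $s$, such that every multigraph of maximum degree at most $r$ has an $N$-fold cover of girth at least $2s$ for every $N\geq N_0$.
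\end{lem}

\begin{proof} Among the $N$-fold covers of largest girth $\gamma$, choose one with the fewest cycles of length $\gamma$. Suppose that $\gamma<2s$ and let $uv$ be an edge on such a cycle. Only $O(1)$ edges lie within distance $2s$ of $uv$. So if $N$ is large, the edge below $uv$ has a lift $u'v'$ at distance more than $2s$ from $uv$, where $u$ and $u'$ lie over the same vertex. Replacing $uv$ and $u'v'$ by $uv'$ and $u'v$ gives another $N$-fold cover.

Consider a cycle that uses a new edge. If it contains a path of old edges from $\{u,v\}$ to $\{u',v'\}$, its length exceeds $2s$. Otherwise it consists of the two new edges, a path from $u$ to $v$ and a path from $u'$ to $v'$. Both paths have length at least $\gamma-1$, so the cycle has length at least $2\gamma$. We have thus destroyed a cycle of length $\gamma$ and created none of length at most $\gamma$, contrary to our choice.
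\end{proof}

A \emph{$k$-pattern} is a multigraph with degrees $1$ and $r$, whose leaves are colored with $\tau$ colors, each used $k$ times, such that every walk of positive length from a leaf to a leaf
\begin{itemize}
\item[1.] has length at least $s$, and
\item[2.] has length at least $2s$ if its endpoints have the same color.
\end{itemize}
The \emph{size} of a pattern is its number of vertices of degree $r$. A $k$-pattern with $Mk$ edges has size $(2Mk-\tau k)/r=\lambda k$.

An $N$-fold cover of a $k$-pattern is an $Nk$-pattern, and the disjoint union of a $k$-pattern and a $k'$-pattern is a $(k+k')$-pattern. Patterns give biregular graphs as follows:

\begin{lem}\label{lem_merge} Let $m>r$. If there is an $m$-pattern of girth at least $2s$ and size $v\leq Mm-\tau$, then $n(r,m;2s)\leq v+\tau$.
\end{lem}

\begin{proof} Merge the leaves of each color into one vertex. The result has $v$ vertices of degree $r$ and $\tau$ vertices of degree $m$. Every cycle has length at least $2s$. This follows from the girth of the pattern if the cycle contains no merged vertex, from condition 2 if it contains one, and from condition 1 if it contains two or more. If the girth were larger than $2s$, then at least $1+Mm$ vertices would lie within distance $s$ of a merged vertex, which is more than $v+\tau$.
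\end{proof}

\section{The construction}\label{sec_construction}

It remains to find $k$-patterns of size $\lambda k$. We start with the easier case.

\begin{prp}\label{prp_oddpattern} If $s$ is odd, there is a $1$-pattern of size $\lambda$.
\end{prp}

\begin{proof} For odd $\ell\leq s$ we define, recursively, a multigraph $R_\ell$ with a left and a right terminal. Start with a path $x_0x_1\dots x_\ell$, whose ends are the terminals. For each $i$ with $1\leq i\leq(\ell-1)/2$, take a rooted tree of depth $i$ in which the root has $q-1$ children and all other vertices of depth less than $i$ have $q$ children. Attach a left copy of this tree at $x_i$ and a right copy at $x_{\ell-i}$. Join each vertex of depth $i$ in the left copy to the corresponding vertex of the right copy by $q$ copies of $R_{\ell-2i}$, with the left terminals on the left. In particular, $R_1$ is a single edge. The terminals of $R_\ell$ have degree $1$ and all its other vertices have degree $r$.

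We label the vertices of $R_s$ by pairs in $\{0,\dots,s\}^2$. In each copy of $R_\ell$ that occurs, $x_i$ has label $(s-\ell+i,s-i)$, and both coordinates increase by $1$ from a tree vertex to its children. The vertices of depth $i$ in the trees at $x_i$ and $x_{\ell-i}$ then have labels $(s-\ell+2i,s)$ and $(s,s-\ell+2i)$. These are the labels of the terminals of $R_{\ell-2i}$, so the labeling is consistent.

The first coordinate changes by $1$ along every edge. It is $0$ only at the left terminal $h$ of $R_s$, and it is $s$ at the right terminal $h'$. At a vertex where it lies between $1$ and $s-1$, exactly one edge decreases it. So it increases during the first $s$ steps of any walk from $h$. Such a walk therefore needs at least $s$ steps to reach $h'$ and at least $2s$ steps to return to $h$. The second coordinate shows the same for walks from $h'$. Giving $h$ and $h'$ different colors, we obtain a $1$-pattern.

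Finally, every edge is the last edge of exactly one walk of length between $1$ and $s$ from $h$. There are $M$ such walks, so the pattern has size $\lambda$.
\end{proof}

From now on let $s=2k$ be even. Take a tree with one vertex at height $k$, which has one child, in which every vertex at height $1,\dots,k-1$ has $q$ children, one level lower. Let $Y_0$ be obtained from $r$ copies of this tree by identifying corresponding vertices of height $0$. Then $Y_0$ is connected, it has $r$ leaves, and its other vertices have degree $r$. A walk that steps down keeps going down until it reaches height $0$. So $Y_0$ satisfies condition 1.

For an edge $e$ of $Y_0$, let $K(e)$ be the set of walks of length at most $s$ that start at a leaf and have last edge $e$. For a vertex $x$ of degree $r$, let $C(x)$ be the set of walks of length at most $s-1$ from a leaf to $x$. If $e$ is incident with $x$, there is an injection
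\begin{equation}\label{eq_injection}
C(x)\to K(e),
\end{equation}
which leaves a walk unchanged if its last edge is $e$ and extends it by $e$ otherwise. The walks that it misses are those of length exactly $s$ that arrive at $x$ along $e$.

\begin{lem}\label{lem_load} We have $\card{K(e)}=\tau$ for every edge $e$ of $Y_0$.
\end{lem}

\begin{proof} If $e$ is the edge at a leaf, then $K(e)$ consists of the walk of length $1$ from this leaf and the $q^k$ walks of length $s$ from a leaf to this leaf. So $\card{K(e)}=\tau$.

By \eqref{eq_injection} and connectedness, it remains to show the following for each vertex $x$ of degree $r$: the number of walks of length $s$ from $x$ to a leaf with first edge $e$ does not depend on $e$. The last $k$ steps of such a walk lead straight up from height $0$. So this number is $q$ times the number of walks of length $k$ from $x$ to height $0$ with first edge $e$.

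If $x$ has height $0$, all edges at $x$ are alike. Suppose that $x$ has height $\eta$ with $1\leq\eta\leq k-1$. A walk of length $k$ from $x$ to height $0$ contains an upward step. After its first upward step, it first reaches height $0$ at some time $\eta+2i\leq k$ with $i\geq 1$. We count the possibilities up to this time.

If $e$ points up, the walk climbs to height $\eta+i<k$ and then descends, which it can do in
\[ (q-1)q^{\eta+i-1} \]
ways. If $e$ points down, the walk descends to height $0$, climbs to height $i<k$ and descends again, which it can do in
\[ q^{\eta-1}\cdot q\cdot(q-1)q^{i-1} \]
ways. These numbers agree. The number of ways to continue from height $0$ depends only on the remaining time, so summing over $i$ finishes the proof.
\end{proof}

To color the leaves we pass to a cover whose vertices record local bijections, a device familiar from Leighton's theorem on common covers \cite{Lei}.

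\begin{prp}\label{prp_evenpattern} If $s$ is even, there is an $m_0$-pattern of size $\lambda m_0$, where $m_0=r(\tau-1)!$.
\end{prp}

\begin{proof} For each vertex $x$ of degree $r$, choose a set $K(x)\supset C(x)$ with $\tau$ elements. By Lemma \ref{lem_load}, we can extend each of the injections \eqref{eq_injection} to a bijection $\iota_{x,e}:K(x)\to K(e)$. If $x$ is a leaf with edge $e$, let $K(x)=K(e)$ and let $\iota_{x,e}$ be the identity.

Define a $\tau!$-fold cover $Y$ of $Y_0$ as follows. Its vertices are the pairs $(x,c)$, where $c:K(x)\to\{1,\dots,\tau\}$ is a bijection. For each edge $e=xy$ and each bijection $c:K(e)\to\{1,\dots,\tau\}$, there is an edge $(e,c)$ that joins $(x,c\circ\iota_{x,e})$ to $(y,c\circ\iota_{y,e})$. The color of a leaf $(x,c)$ is the value of $c$ on the walk of length $1$ from $x$. Each color occurs $m_0$ times, and condition 1 is inherited from $Y_0$.

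Consider a walk in $Y$ of length at most $s$ that starts at a leaf of color $\kappa$ and has last edge $(e,c)$. By induction on its length, using \eqref{eq_injection}, the bijection $c$ takes the value $\kappa$ on its projection to $Y_0$. So $\kappa$ and $(e,c)$ determine this projection, and hence the walk itself.

A walk of length at most $2s-1$ between leaves of the same color would give two walks of length at most $s$, one from each end, whose last steps traverse the same edge in opposite directions. We have just seen that this is impossible. So condition 2 holds.

Each of the $\tau m_0$ leaves of $Y$ is the start of $M$ walks of length between $1$ and $s$. By Lemma \ref{lem_load}, each edge of $Y$ is the last edge of $\tau$ such walks. So $Y$ has $Mm_0$ edges, and its size is $\lambda m_0$.
\end{proof}

Putting the bounds and the patterns together, we obtain:

\begin{thm}\label{thm_main} Let $r\geq 3$ and $s\geq 3$, and let $\tau$ and $\lambda$ be as in \eqref{eq_constants}. There is a constant $C$, depending only on $r$ and $s$, such that
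\[ \lambda m+\tau\;\leq\; n(r,m;2s)\;\leq\;\lambda m+C \]
for all large $m$. If $s$ is odd, the first inequality is an equality for all large $m$. If $s$ is even, it is an equality for all large multiples $m$ of $r(\tau-1)!$.
\end{thm}

\begin{proof} The lower bound is given by Propositions \ref{prp_even} and \ref{prp_odd}.

Set $m_0=1$ if $s$ is odd and $m_0=r(\tau-1)!$ if $s$ is even. Propositions \ref{prp_oddpattern} and \ref{prp_evenpattern} provide an $m_0$-pattern $Y$ of size $\lambda m_0$. If $m=Nm_0$ is large, then Lemma \ref{lem_cover} gives an $N$-fold cover of $Y$ of girth at least $2s$. This is an $m$-pattern of size $\lambda m$. Since $\lambda<M$, Lemma \ref{lem_merge} applies and shows that $n(r,m;2s)\leq\lambda m+\tau$. This proves both statements about equality.

Finally, let $s$ be even and let $m$ be any large integer. Take $\tau$ trees of depth $s$, in each of which the root has one child and the other vertices of depth less than $s$ have $q$ children. Give the roots distinct colors. Attach $q$ half-edges to each vertex of depth $s$. The total number $(q^{s/2}+1)q^s$ of half-edges is even, so we can join them in pairs, and we can do so without creating loops. A walk from a root to a root must use one of the new edges, so it has length greater than $2s$. We have therefore obtained a $1$-pattern $Z$ of size $O(1)$.

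Write $m=Nm_0+N'$ with $N\geq N_0$ and $N_0\leq N'<N_0+m_0$. Take an $N$-fold cover of $Y$ and an $N'$-fold cover of $Z$, both of girth at least $2s$. Their disjoint union is an $m$-pattern of size $\lambda m+O(1)$, and Lemma \ref{lem_merge} completes the proof.
\end{proof}

For $r=3$ and girth $8$ we have $\lambda=25/3$ and $\tau=5$, in agreement with \cite{ABLM}. This example shows that $\lambda$ need not be an integer, so for even $s$ some condition on $m$ is in general needed for equality. We have not tried to optimize the modulus $r(\tau-1)!$. For the remaining values of $m$, our argument determines $n(r,m;2s)$ only up to the additive constant.

\begin{thebibliography}{ABGMV08}

\bibitem[ABGMV08]{ABGMV}
G.~Araujo-Pardo, C.~Balbuena, P.~Garc\'{\i}a-V\'azquez, X.~Marcote and J.~C. Valenzuela.
\newblock On the order of $(\{r,m\};g)$-cages of even girth.
\newblock {\em Discrete Math.}, 308, 2008.

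\bibitem[ABLM13]{ABLM}
G.~Araujo-Pardo, C.~Balbuena, G.~L\'opez-Ch\'avez and L.~Montejano.
\newblock On bi-regular cages of even girth at least $8$.
\newblock {\em Aequationes Math.}, 86, 2013.

\bibitem[AEJ16]{AEJ}
G.~Araujo-Pardo, G.~Exoo and R.~Jajcay.
\newblock Small bi-regular graphs of even girth.
\newblock {\em Discrete Math.}, 339, 2016.

\bibitem[CGK81]{CGK}
G.~Chartrand, R.~J. Gould and S.~F. Kapoor.
\newblock Graphs with prescribed degree sets and girth.
\newblock {\em Period. Math. Hungar.}, 12, 1981.

\bibitem[DGMS81]{DGMS}
M.~Downs, R.~J. Gould, J.~Mitchem and F.~Saba.
\newblock $(D;n)$-cages.
\newblock {\em Congr. Numer.}, 32, 1981.

\bibitem[EJ16]{EJ}
G.~Exoo and R.~Jajcay.
\newblock Biregular cages of odd girth.
\newblock {\em J. Graph Theory}, 81, 2016.

\bibitem[ES63]{ES}
P.~Erd\H{o}s and H.~Sachs.
\newblock Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
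\newblock {\em Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12, 1963.

\bibitem[Lei82]{Lei}
F.~T. Leighton.
\newblock Finite common coverings of graphs.
\newblock {\em J. Combin. Theory Ser. B}, 33, 1982.

\bibitem[YL03]{YL}
Y.~Yang and W.~Liang.
\newblock The minimum number of vertices with girth $6$ and degree set $D=\{r,m\}$.
\newblock {\em Discrete Math.}, 269, 2003.

\end{thebibliography}

\end{document}
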